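\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\rad}{\operatorname{rad}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A monotone Fibonacci cascade]
{A monotone Fibonacci cascade and the failure of analyticity-radius growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two theorems by which Chen, Li, Nguyen, and Zhang
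showed that an energy-conserving quadratic nonlinearity can keep the
analyticity radius of a dissipative equation from growing.  For their vector
model on \(\T^3\), a solution with radius one at times \(0\) and \(T\) is found
by solving one linear equation for one parameter.

The main simplification concerns the projected surface quasi-geostrophic
equation, where trigonometric-polynomial data evolve to a solution with
\(0<\rad(\theta(T))\leq1\).  We project onto the Fibonacci vectors and observe
that small, nonnegative, nonincreasing amplitudes remain nonnegative and
nonincreasing.  The feedback from high to low frequencies is then absorbed by
the dissipation, and a single induction bounds all the Fourier coefficients of
the cascade from below.  The argument extends the range of the dissipation
exponent from \(1<\alpha<2\) to every \(\alpha>0\).
\end{abstract}
\maketitle

\section{Introduction}

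Viscosity makes solutions of the Navier--Stokes equations analytic in space,
and many lower bounds for the radius of analyticity are known; see
\cite{FoiasTemam,GrujicKukavica,HerbstSkibsted}.  An upper bound is a
statement of a different kind, since it says that infinitely many Fourier
coefficients are not too small.  Conservation of energy is an obstacle to such
statements: the three coefficients of an interacting triad add up to zero, so
they cannot all be positive.  In the spirit of the model equations of
\cite{MontgomerySmith,Tao}, Chen, Li, Nguyen, and Zhang \cite{CLNZ} studied
the following question.

\begin{quote}
If all that is known about the quadratic term of a dissipative equation is that
it conserves energy, must the analyticity radius grow?
\end{quote}

They showed by two examples that it need not.  The first is a vector model that
contains the viscous Burgers equation.  The second, which occupies most of
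their paper, is the dissipative surface quasi-geostrophic (SQG) equation
projected onto a sparse set of frequencies.

This note reproves both results without using any lemma from \cite{CLNZ}.
\begin{enumerate}
\item For the vector model we keep the solution of \cite{CLNZ} and shorten its
derivation.
\item For projected SQG we use a different frequency set and a different
argument, based on monotonicity of the amplitudes.
\end{enumerate}

\subsection*{Notation}

We write \(\T^d=(\R/2\pi\Z)^d\), \(\R^+=[0,\infty)\),
\(\Lambda=(-\Delta)^{1/2}\), and \(\norm{\cdot}_2\) for the \(L^2\) norm.  All
solutions are real-valued.  The analyticity radius of
\(f=\sum_k\widehat f(k)e^{ik\cdot x}\) is
\[
 \rad(f)=\sup\Bigl\{\sigma\geq0:
 \sum_{k\in\Z^d}e^{2\sigma\abs k}|\widehat f(k)|^2<\infty\Bigr\},
\]
where \(\abs k\) is the Euclidean length.  The Fibonacci numbers are
\(F_0=0\), \(F_1=1\), \(F_{n+2}=F_n+F_{n+1}\).

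\subsection*{Main results}

Let \(\mathbb P\) be the Leray projection on \(\T^3\), and let
\(e_1,e_2,e_3\) be the coordinate vectors, with indices read modulo \(3\).  The
vector model of \cite{CLNZ} is
\begin{equation}\label{eq:model}
 \partial_tu-\Delta u=Q(u,u),\qquad \operatorname{div}u=0,\qquad
 Q(u,v)=-\frac12\mathbb P\sum_{j=1}^3e_{j+1}\partial_j(u_{j+1}v_{j+1}).
\end{equation}
Its nonlinearity conserves energy, because
\(\int Q(v,v)\cdot v=-\frac13\sum_j\int\partial_j(v_{j+1}^3)=0\) when \(v\) is
smooth and divergence free.

\begin{theorem}[{\cite[Theorem~1.1]{CLNZ}}]\label{thm:main}
There is \(T_0>0\) with the following property.  For each \(T\in(0,T_0)\),
some global smooth divergence-free solution \(u\) of \eqref{eq:model} has mean
zero, obeys
\begin{equation}\label{eq:energy}
 \frac12\norm{u(t)}_2^2+\int_0^t\norm{\nabla u(s)}_2^2\,ds
 =\frac12\norm{u(0)}_2^2\qquad(t\geq0),
\end{equation}
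and satisfies \(\rad(u(0))=\rad(u(T))=1\).
\end{theorem}

Next let \(\Gamma=-\Gamma\subset\Z^2\setminus\{0\}\), let \(\Pi_\Gamma\) be the
Fourier projection onto \(\Gamma\), and put
\(\nabla^\perp=(-\partial_2,\partial_1)\).  The projected SQG equation on
\(\R^+\times\T^2\) is
\begin{equation}\label{eq:SQG}
 \partial_t\theta+\Lambda^\alpha\theta=\mathcal Q_\Gamma(\theta,\theta),
 \qquad
 \mathcal Q_\Gamma(\theta,\theta)
 =-\Pi_\Gamma\bigl[(\nabla^\perp\Lambda^{-1}\Pi_\Gamma\theta)
 \cdot\nabla\Pi_\Gamma\theta\bigr].
\end{equation}
For \(1<\alpha<2\), the next statement is \cite[Theorem~1.2]{CLNZ}.

\begin{theorem}\label{thm:SQG}
For every \(\alpha>0\) there is \(T_\alpha>0\) with the following property.
For each \(T\in(0,T_\alpha)\) there are a symmetric set
\(\Gamma\subset\Z^2\setminus\{0\}\) and a real trigonometric polynomial of mean
zero that is the initial value of exactly one global smooth solution \(\theta\)
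of \eqref{eq:SQG}.  This solution obeys
\begin{equation}\label{eq:SQG-energy}
 \frac12\norm{\theta(t)}_2^2
 +\int_0^t\|\Lambda^{\alpha/2}\theta(s)\|_2^2\,ds
 =\frac12\norm{\theta(0)}_2^2\qquad(t\geq0),
\end{equation}
and it satisfies \(\rad(\theta(0))=\infty\) and \(0<\rad(\theta(T))\leq1\).
\end{theorem}

The example is explicit.  With \(N=\lfloor T^{-1/\alpha}\rfloor\), we take
\[
 \Gamma=\{\pm N(F_n,F_{n-1}):n\geq1\},\qquad
 \theta(0,x)=2\eps N^{\alpha-1}\bigl(\cos(Nx_1)+\cos(Nx_1+Nx_2)\bigr).
\]
The constant \(\eps>0\) depends only on \(\alpha\), and \(\eps=1/8\) works for
all \(\alpha\geq1\).

\subsection*{Relation to previous work}

The closest work is \cite{CLNZ}, which contains the only earlier proofs of
these theorems that we know.  For Theorem~\ref{thm:main}, the reduction to
Burgers shears and the two-frequency Cole--Hopf profile are theirs, and our
profile is a constant multiple of the one they use.  The gain is only in the
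verification, which needs neither explicit constants nor a Fourier expansion.
The motion of the complex poles of Burgers solutions was studied earlier in
\cite{Senouf,Weideman}.

For Theorem~\ref{thm:SQG}, we take three ideas from \cite{CLNZ}: generating
\(\Gamma\) by an additive recurrence, choosing signs that make the forward
interactions positive, and measuring each mode by a power of the initial
amplitude.  Their recurrence has two families of modes and a cubic
characteristic polynomial, and its geometry is obtained from spectral
asymptotics \cite[Lemma~3.2]{CLNZ}.  Their amplitudes have no known sign until
a lower barrier is activated.  This leads to a sequence of activation times, a
perturbation argument for the first generations, and a comparison of upper with
lower barriers \cite[Lemmas~3.3 and~3.4]{CLNZ}.  Existence is proved separately
by Sobolev estimates and the Aubin--Lions lemma
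\cite[Proposition~3.5]{CLNZ}.  None of these steps is needed below.

The tools that replace them have their own history.  Shell models on Fibonacci
numbers, in which only three consecutive modes interact, were studied by
Vladimirova, Shavit, and Falkovich \cite{VSF} and by Manfredini and G\"urcan
\cite{ManfrediniGurcan}.  The system \eqref{eq:shell} below has the three-term
form introduced by Gledzer \cite{Gledzer}.  Miller \cite{Miller} obtained
dyadic systems by restricting the Euler nonlinearity to sparse sets of modes.
Barbato, Morandin, and Romito \cite{BMR} used an invariant region for
consecutive amplitudes, checked on finite truncations, to prove regularity for
a dyadic model.  Finally, iterating a positive quadratic term to bound Fourier
coefficients from below is the method of Montgomery-Smith
\cite{MontgomerySmith}.  W.-X.~Li, Nguyen, and Zhang \cite{LNZ} recently used
it, along with subsolutions, to bound the analyticity radius for the cheap
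Navier--Stokes equation, in which every interaction is positive.

\subsection*{Mechanisms behind the proofs}

In the vector model, the radius is the distance from the real axis to the
nearest zero of a solution of the heat equation.  A solution that starts with a
double zero at \(i\) becomes negative there.  Adding a multiple of a
one-frequency solution restores the zero at time \(T\).

In the SQG model, the \(n\)th amplitude \(a_n\) is forced by
\(a_{n-2}a_{n-1}\), and both feedback terms contain the factor \(a_{n+1}\).  If
the sequence \((a_n)\) is small, nonnegative, and nonincreasing, the feedback is
therefore at most a small multiple of \(a_n\), and it only changes the damping
rate.  The ordering persists because \(a_{n+1}\) is damped faster than \(a_n\).
There is no need to balance the forcing coefficient against the dissipation.  A
loss of \(L^n\) at step \(n\) costs only a constant in the radius, because
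\(\sum n/F_n<\infty\).

Sections~\ref{sec:model} and~\ref{sec:SQG} prove Theorems~\ref{thm:main}
and~\ref{thm:SQG} and can be read in either order.  Section~\ref{sec:scope}
records the limits of the method.

\section{The Navier--Stokes-type model: equal radii at two times}
\label{sec:model}

\subsection{From the heat equation to the model}

We combine the shear ansatz of \cite{CLNZ} with the transform of Hopf and Cole
\cite{Hopf,Cole}.

\begin{lemma}\label{lem:heat}
Let \(\Phi\) solve \(\Phi_t=\Phi_{xx}\) on \(\R^+\times\T\), with
\(\Phi(0,\cdot)\) a strictly positive trigonometric polynomial.  Put
\[
 g=-2\Phi_x/\Phi,\qquad u(t,x)=\sum_{j=1}^3g(t,x_j)e_{j+1}.
\]
Then \(u\) is a global smooth mean-zero solution of \eqref{eq:model}, it obeys
\eqref{eq:energy}, and
\begin{equation}\label{eq:zeros}
 \rad(u(t))=\inf\{\abs{\operatorname{Im}z}:z\in\mathbb C,\ \Phi(t,z)=0\}.
\end{equation}
\end{lemma}

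\begin{proof}
The heat flow preserves strict positivity, so \(h=\log\Phi\) is smooth and
satisfies \(h_t=h_{xx}+h_x^2\).  Hence \(g=-2h_x\) has mean zero and solves
\(g_t-g_{xx}=-gg_x\).  Every field of the form \(\sum_jf(x_j)e_{j+1}\) is
divergence free.  Thus \(\operatorname{div}u=0\) and
\(Q(u,u)=-\sum_j(gg_x)(t,x_j)e_{j+1}\), which gives \eqref{eq:model}.  Pairing
\eqref{eq:model} with \(u\) gives \eqref{eq:energy}.

The nonzero Fourier coefficients of \(u\) are
\(\widehat u(ne_j)=\widehat g(n)e_{j+1}\), so \(\rad(u(t))=\rad(g(t))\).  The
latter is the half-width of the largest strip about \(\R\) to which \(g(t)\)
extends holomorphically: sum the Fourier series for one inequality, and shift
the contour in the formula for \(\widehat g(n)\) for the other.  The poles of
\(\Phi_z/\Phi\) are exactly the zeros of \(\Phi\), and \eqref{eq:zeros} follows.
\end{proof}

\subsection{Restoring a complex zero}

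\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(c=\cosh1=\cos i\).  The solutions of the heat equation with initial
values \(c-\cos x\) and \((c-\cos x)^2\) are
\[
 H=c-e^{-t}\cos x,\qquad
 G=c^2+\tfrac12-2ce^{-t}\cos x+\tfrac12e^{-4t}\cos2x.
\]
Both vanish at \((t,x)=(0,i)\), and \(H(t,i)>0\) for \(t>0\).  Since
\(\partial_tG(0,i)=2-2c^2<0\), there is \(T_0>0\) such that \(G(T,i)<0\) for
\(0<T<T_0\).  For such \(T\), set
\[
 \Phi=G+bH,\qquad b=-G(T,i)/H(T,i)>0.
\]
Then \(\Phi(0,\cdot)>0\) on \(\T\), and \(\Phi(0,i)=\Phi(T,i)=0\).

In the variable \(y=\cos z\), the function \(\Phi(t,z)\) is a quadratic
polynomial with leading terms \(e^{-4t}y^2-(2c+b)e^{-t}y\).  Its roots
therefore add up to \((2c+b)e^{3t}>2c\).  At \(t=0\) and \(t=T\) one root is
\(c\), so the other is real and larger than \(c\).  For \(y>1\), the solutions
of \(\cos z=y\) have \(\abs{\operatorname{Im}z}=\operatorname{arccosh}y\).
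Thus the right side of \eqref{eq:zeros} equals \(1\) at both times, and
Lemma~\ref{lem:heat} provides the required solution.
\end{proof}

\section{The projected SQG model: a monotone Fibonacci cascade}
\label{sec:SQG}

Throughout this section \(\alpha>0\) is fixed.

\subsection{Energy law and uniqueness}

The usual \(L^2\) argument applies to any symmetric \(\Gamma\).

\begin{proposition}\label{prop:unique}
A global smooth solution of \eqref{eq:SQG} obeys \eqref{eq:SQG-energy} and is
determined by its initial value.
\end{proposition}

\begin{proof}
Write \(\Pi=\Pi_\Gamma\) and \(v_f=\nabla^\perp\Lambda^{-1}\Pi f\).  Since
\(v_f\) is divergence free, \(\int(v_f\cdot\nabla\Pi h)\Pi h=0\) for all smooth
\(f\) and \(h\).  The case \(f=h=\theta\) gives \eqref{eq:SQG-energy}.  The
difference \(h=\theta-\widetilde\theta\) of two solutions satisfies
\[
 \partial_th+\Lambda^\alpha h
 =-\Pi\bigl[v_h\cdot\nabla\Pi\theta+v_{\widetilde\theta}\cdot\nabla\Pi h\bigr].
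\]
Pairing with \(h\) and using \(\norm{v_h}_2\leq\norm h_2\), we get
\(\frac12\frac d{dt}\norm h_2^2\leq\norm{\nabla\Pi\theta}_{L^\infty}\norm h_2^2\).
Gronwall's inequality finishes the proof.
\end{proof}

\subsection{The Fibonacci modes and their amplitude equations}

For \(n\geq1\), put
\[
 k_n=(F_n,F_{n-1}),\qquad d_n=\abs{k_n}^\alpha,\qquad
 c_n=\frac1{\abs{k_n}}-\frac1{\abs{k_{n+1}}},
\]
and let \(\Gamma_1=\{\pm k_n:n\geq1\}\).  From \(k_1=(1,0)\), \(k_2=(1,1)\),
and \(k_{n+2}=k_n+k_{n+1}\) we obtain Cassini's identity
\begin{equation}\label{eq:Cassini}
 \det(k_n,k_{n+1})=(-1)^{n+1}.
\end{equation}
Since \(0\leq F_{n-1}\leq F_n\) and
\(\abs{k_{n+1}}^2=2F_n^2+2F_nF_{n-1}+F_{n-1}^2\), we have
\begin{equation}\label{eq:lengths}
 F_n\leq\abs{k_n}\leq\sqrt2\,F_n,\qquad
 \sqrt2\abs{k_n}\leq\abs{k_{n+1}}\leq2\abs{k_n}.
\end{equation}
Consequently
\begin{equation}\label{eq:coefficients}
 \frac1{4\abs{k_n}}\leq c_n\leq\frac12,\qquad d_n\geq1,\qquad
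 d_{n+1}-d_n\geq2^{\alpha/2}-1.
\end{equation}

Define signs by \(s_1=s_2=1\) and \(s_ns_{n+1}s_{n+2}=(-1)^{n+1}\).  We look
for a solution of the form
\begin{equation}\label{eq:ansatz}
 \Theta(t,x)=2\sum_{n\geq1}s_na_n(t)\cos(k_n\cdot x),
\end{equation}
and we set \(a_n=c_n=0\) for \(n\leq0\).

\begin{lemma}\label{lem:shell}
For \(\Gamma=\Gamma_1\) and \(\Theta\) as in \eqref{eq:ansatz}, the equations
for the Fourier coefficients in \eqref{eq:SQG} are \(\dot a_n=f_n(a)\),
\(n\geq1\), where
\begin{equation}\label{eq:shell}
 f_n(a)=-d_na_n+c_{n-2}a_{n-2}a_{n-1}
 -(c_{n-1}+c_n)a_{n-1}a_{n+1}+c_{n+1}a_{n+1}a_{n+2}.
\end{equation}
\end{lemma}

\begin{proof}
The coefficient of \(\mathcal Q_{\Gamma_1}(\Theta,\Theta)\) at
\(k\in\Gamma_1\) is the sum of
\begin{equation}\label{eq:symbol}
 \det(p,q)\Bigl(\frac1{\abs p}-\frac1{\abs q}\Bigr)
 \widehat\Theta(p)\widehat\Theta(q)
\end{equation}
over unordered pairs \(p,q\in\Gamma_1\) with \(p+q=k\).  The coordinates of
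\(k_n\) add up to \(F_{n+1}>0\), so each such relation is a rearrangement of
some \(k_i+k_j=k_m\) with \(i\leq j\).  By \eqref{eq:Cassini}, \(k_m\) is not
twice an integer vector, so \(i<j\).  Then
\[
 F_{j+1}<F_{m+1}=F_{i+1}+F_{j+1}\leq F_{j+2},
\]
which forces \(m=j+1\) and \(i=j-1\).  The pairs \((p,q)\) with sum \(k_n\) are
therefore
\[
 (k_{n-2},k_{n-1}),\qquad(-k_{n-1},k_{n+1}),\qquad(-k_{n+1},k_{n+2}),
\]
where a pair with a nonpositive index is omitted.  Each has determinant
\((-1)^{n+1}\), and the values of \(\abs p^{-1}-\abs q^{-1}\) are \(c_{n-2}\),
\(c_{n-1}+c_n\), and \(c_{n+1}\).  Insert
\(\widehat\Theta(\pm k_j)=s_ja_j\) in \eqref{eq:symbol} and multiply by
\(s_n\).  By the choice of signs, the three terms appear with signs
\(+,-,+\), as in \eqref{eq:shell}.  The equation at \(-k_n\) is the same, and
outside \(\Gamma_1\) all coefficients vanish.
\end{proof}

\subsection{An invariant region and a lower bound}

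Fix \(\eps\) with
\begin{equation}\label{eq:eps}
 0<\eps\leq\tfrac12,\qquad 3\eps\leq2^{\alpha/2}-1,
\end{equation}
and let
\[
 K=\bigl\{a=(a_n)_{n\geq1}:\ 0\leq a_{n+1}\leq a_n\leq\eps^{F_n}
 \text{ for all }n\geq1\bigr\}.
\]
If \(a\in K\), every entry is at most \(\eps\).  The last two terms of
\eqref{eq:shell} then have opposite signs, and each has modulus at most
\(\eps a_{n+1}\leq\eps a_n\).  Hence
\begin{equation}\label{eq:key}
 \abs{f_n(a)+d_na_n-c_{n-2}a_{n-2}a_{n-1}}\leq\eps a_n\qquad(a\in K).
\end{equation}
This is the only estimate of the feedback that we need.

We use Nagumo's invariance criterion \cite{Nagumo} in the following form.
\emph{Let \(P\subset\R^M\) be defined by finitely many inequalities
\(\nu_i\cdot a\leq\beta_i\), and let \(f\) be a locally Lipschitz vector field
on \(\R^M\).  Suppose that \(\nu_i\cdot f(a)\leq0\) whenever \(a\in P\) and
\(\nu_i\cdot a=\beta_i\).  Then solutions of \(\dot a=f(a)\) that start in
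\(P\) stay in \(P\).}  Indeed, if \(a^*\) is the point of \(P\) nearest to
\(a\), then \(a-a^*\) is a nonnegative combination of those \(\nu_i\) for which
\(\nu_i\cdot a^*=\beta_i\).  So, on compact time intervals,
\[
 \frac12\frac d{dt}\abs{a-a^*}^2=(a-a^*)\cdot f(a)
 \leq(a-a^*)\cdot\bigl(f(a)-f(a^*)\bigr)\leq C\abs{a-a^*}^2,
\]
and Gronwall's inequality applies.

\begin{lemma}[Monotone amplitudes]\label{lem:region}
The system \(\dot a_n=f_n(a)\), \(n\geq1\), has a global solution with
\(a(0)=(\eps,\eps,0,0,\dots)\) and \(a(t)\in K\) for all \(t\geq0\).
\end{lemma}

\begin{proof}
For \(M\geq2\), keep the first \(M\) equations and set \(a_n=0\) for \(n>M\).
The corresponding section \(K_M\) of \(K\) is a compact polytope in \(\R^M\).
It contains the initial value because \(F_1=F_2=1\).  We check its three kinds
of faces, using \eqref{eq:coefficients}, \eqref{eq:eps}, and \eqref{eq:key}.
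\begin{enumerate}
\item If \(a_n=0\), then \(f_n(a)=c_{n-2}a_{n-2}a_{n-1}\geq0\).
\item If \(a_n=\eps^{F_n}\), then \(a_{n-2}a_{n-1}\leq a_n\) by the Fibonacci
recurrence, and so
\[
 f_n(a)\leq\bigl(-d_n+\tfrac12+\eps\bigr)a_n\leq0.
\]
\item If \(a_n=a_{n+1}\) with \(n<M\), then \(f_n(a)\geq-(d_n+\eps)a_n\) and
\(f_{n+1}(a)\leq(-d_{n+1}+2\eps)a_n\), and so
\[
 f_n(a)-f_{n+1}(a)\geq(d_{n+1}-d_n-3\eps)a_n\geq0.
\]
\end{enumerate}
By Nagumo's criterion, the truncated solution \(a^M\) stays in \(K_M\), and
hence it is global.  We have \(0\leq a_n^M\leq1\) and
\(|\dot a_n^M|\leq d_n+1\), uniformly in \(M\).  By the Arzel\`a--Ascoli
theorem, along a diagonal subsequence every coordinate converges locally
uniformly on \(\R^+\).  The limit takes values in \(K\).  It solves the system,
because each \(f_n\) is a polynomial in at most five coordinates.
\end{proof}

\begin{lemma}[Lower bound]\label{lem:lower}
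There is \(\kappa\in(0,1)\), depending only on \(\alpha\), such that the
solution in Lemma~\ref{lem:region} satisfies
\begin{equation}\label{eq:two-sided}
 (\kappa\eps t)^{F_n}\leq a_n(t)\leq\eps^{F_n}
 \qquad(n\geq1,\ 0\leq t\leq1).
\end{equation}
\end{lemma}

\begin{proof}
The upper bound is part of the definition of \(K\).  Since \(\eps\leq d_n\),
\eqref{eq:key} gives
\begin{equation}\label{eq:super}
 \dot a_n+2d_na_n\geq c_{n-2}a_{n-2}a_{n-1}.
\end{equation}
By \eqref{eq:lengths} and \eqref{eq:coefficients}, the sequences \(F_n\),
\(d_n\), and \(1/c_n\) grow at most exponentially.  Choose \(L=L(\alpha)\geq1\)
such that \(F_n+2d_n\leq c_{n-2}L^n\) for all \(n\geq3\), and put
\[
 \kappa=L^{-5}e^{-2d_2},\qquad
 \psi_n(t)=L^{n+3}(\kappa\eps)^{F_n}t^{F_n-1}.
\]
It suffices to prove that \(a_n\geq\psi_n\) on \([0,1]\).  For \(n=1,2\),
\eqref{eq:super} gives \(a_n\geq\eps e^{-2d_2}\geq\psi_n\).  Let \(n\geq3\),
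and assume the claim for \(n-2\) and \(n-1\).  On \([0,1]\),
\begin{align*}
 \dot\psi_n+2d_n\psi_n
 &\leq(F_n+2d_n)L^{n+3}(\kappa\eps)^{F_n}t^{F_n-2}\\
 &\leq c_{n-2}L^{2n+3}(\kappa\eps)^{F_n}t^{F_n-2}
 =c_{n-2}\psi_{n-2}\psi_{n-1}
 \leq\dot a_n+2d_na_n.
\end{align*}
Thus \(e^{2d_nt}(a_n-\psi_n)\) is nondecreasing.  It vanishes at \(t=0\)
because \(F_n\geq2\), and the claim follows.
\end{proof}

\subsection{Rescaling and proof of Theorem~\ref{thm:SQG}}

\begin{proof}[Proof of Theorem~\ref{thm:SQG}]
Define \(\Theta\) by \eqref{eq:ansatz}, with the amplitudes of
Lemma~\ref{lem:region}.  Since \(0\leq a_n\leq\eps^{\abs{k_n}/\sqrt2}\) for
all time, \(\Theta\in C(\R^+;H^s)\) for every \(s\).  By
Lemma~\ref{lem:shell},
\[
 \Theta(t)=\Theta(0)+\int_0^t
 \bigl(\mathcal Q_{\Gamma_1}(\Theta,\Theta)-\Lambda^\alpha\Theta\bigr)\,dt'.
\]
If \(\Theta\in C^m(\R^+;H^s)\) for every \(s\), the same is true of the
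integrand, so \(\Theta\in C^{m+1}(\R^+;H^s)\).  Thus \(\Theta\) is a global
smooth solution of \eqref{eq:SQG} for \(\Gamma_1\).  By \eqref{eq:lengths} and
\eqref{eq:two-sided},
\[
 (\kappa\eps t)^{\abs k}\leq|\widehat\Theta(t,k)|\leq\eps^{\abs k/\sqrt2}
 \qquad(k\in\Gamma_1,\ 0\leq t\leq1),
\]
and therefore
\begin{equation}\label{eq:radius}
 \frac1{\sqrt2}\log\frac1\eps\leq\rad(\Theta(t))\leq\log\frac1{\kappa\eps t}
 \qquad(0<t\leq1).
\end{equation}

Put \(R=\log(2^\alpha/(\kappa\eps))>\log2\) and \(T_\alpha=(2R)^{-\alpha}<1\).
Given \(0<T<T_\alpha\), let \(N=\lfloor T^{-1/\alpha}\rfloor\).  Then
\(N\geq\frac12T^{-1/\alpha}>R\) and \(2^{-\alpha}\leq N^\alpha T\leq1\).  The
nonlinearity is quadratic and homogeneous of order one in frequency, so
\[
 \theta(t,x)=N^{\alpha-1}\Theta(N^\alpha t,Nx)
\]
is a global smooth solution of \eqref{eq:SQG} for \(\Gamma=N\Gamma_1\).  It is
unique and obeys \eqref{eq:SQG-energy} by Proposition~\ref{prop:unique}.  Its
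initial value is a real trigonometric polynomial of mean zero, so
\(\rad(\theta(0))=\infty\).  Finally, \eqref{eq:radius} gives
\[
 0<\rad(\theta(T))=\frac{\rad(\Theta(N^\alpha T))}N\leq\frac RN\leq1.
 \qedhere
\]
\end{proof}

\begin{remark}[A radius close to one]
The proof in \cite{CLNZ} gives more than their theorem states, namely
\(1-C_\alpha T^{1/\alpha}\leq\rad(\theta(T))\leq1\).  We recover this by
letting \(\eps\) depend on \(T\).  With \(\ell=\lim F_n/\abs{k_n}>0\),
\eqref{eq:two-sided} yields
\[
 \ell\log\frac1\eps\leq N\rad(\theta(T))
 \leq\ell\log\frac{2^\alpha}{\kappa\eps}.
\]
For small \(T\), the choice \(\eps=2^\alpha\kappa^{-1}e^{-N/\ell}\) satisfies
\eqref{eq:eps}.  It makes the right side equal to \(N\) and the left side equal
to \(N-\ell\log(2^\alpha/\kappa)\).
\end{remark}

\section{Discussion and open problems}
\label{sec:scope}

Lemmas~\ref{lem:region} and~\ref{lem:lower} use little about the dissipation.
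The rates \(d_n\geq1\) must increase by at least a fixed amount at each step,
and they must grow at most exponentially in \(n\).  This is why \(\alpha=1\)
plays no special role here, whereas the activation times in \cite{CLNZ} require
\(\alpha>1\).

Like those of \cite{CLNZ}, our arguments concern model equations.  They do not
settle the questions raised there about the Navier--Stokes nonlinearity and
about larger sets \(\Gamma\).  For a larger set, the step that needs replacing
is \eqref{eq:key}, which depends on a linear ordering of the modes such that
each feedback term contains a later, and hence smaller, amplitude.  We do not
know whether a partial ordering with this property is preserved on a
substantially denser set of frequencies.

\begin{thebibliography}{99}

\bibitem{BMR}
D.~Barbato, F.~Morandin, and M.~Romito,
\emph{Smooth solutions for the dyadic model},
Nonlinearity \textbf{24} (2011), 3083--3097.

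\bibitem{CLNZ}
K.~Chen, H.~Li, Q.-H.~Nguyen, and P.~Zhang,
\emph{Failure of analyticity-radius growth in energy-canceling fluid models},
arXiv:2609.05023.

\bibitem{Cole}
J.~D.~Cole,
\emph{On a quasi-linear parabolic equation occurring in aerodynamics},
Quart. Appl. Math. \textbf{9} (1951), 225--236.

\bibitem{FoiasTemam}
C.~Foias and R.~Temam,
\emph{Gevrey class regularity for the solutions of the Navier--Stokes
equations}, J. Funct. Anal. \textbf{87} (1989), 359--369.

\bibitem{Gledzer}
E.~B.~Gledzer,
\emph{System of hydrodynamic type admitting two quadratic integrals of motion},
Sov. Phys. Dokl. \textbf{18} (1973), 216--217.

\bibitem{GrujicKukavica}
Z.~Gruji\'c and I.~Kukavica,
\emph{Space analyticity for the Navier--Stokes and related equations with
initial data in \(L^p\)}, J. Funct. Anal. \textbf{152} (1998), 447--466.

\bibitem{HerbstSkibsted}
I.~Herbst and E.~Skibsted,
\emph{Analyticity estimates for the Navier--Stokes equations},
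Adv. Math. \textbf{228} (2011), 1990--2033.

\bibitem{Hopf}
E.~Hopf,
\emph{The partial differential equation \(u_t+uu_x=\mu u_{xx}\)},
Comm. Pure Appl. Math. \textbf{3} (1950), 201--230.

\bibitem{LNZ}
W.-X.~Li, Q.-H.~Nguyen, and P.~Zhang,
\emph{Sharp instantaneous analyticity radius for a three-dimensional cheap
Navier--Stokes model}, arXiv:2612.49930.

\bibitem{ManfrediniGurcan}
L.~Manfredini and \"O.~D.~G\"urcan,
\emph{Shell models on recurrent sequences: Fibonacci, Padovan and other
series}, arXiv:2411.12750.

\bibitem{Miller}
E.~Miller,
\emph{Finite-time blowup for the Fourier-restricted Euler and hypodissipative
Navier--Stokes model equations}, arXiv:2307.03434.

\bibitem{MontgomerySmith}
S.~Montgomery-Smith,
\emph{Finite time blow up for a Navier--Stokes like equation},
Proc. Amer. Math. Soc. \textbf{129} (2001), 3025--3029.

\bibitem{Nagumo}
M.~Nagumo,
\emph{\"Uber die Lage der Integralkurven gew\"ohnlicher
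Differentialgleichungen}, Proc. Phys.-Math. Soc. Japan (3) \textbf{24} (1942),
551--559.

\bibitem{Senouf}
D.~Senouf,
\emph{Dynamics and condensation of complex singularities for Burgers'
equation.~I}, SIAM J. Math. Anal. \textbf{28} (1997), 1457--1489.

\bibitem{Tao}
T.~Tao,
\emph{Finite time blowup for an averaged three-dimensional Navier--Stokes
equation}, J. Amer. Math. Soc. \textbf{29} (2016), 601--674.

\bibitem{VSF}
N.~Vladimirova, M.~Shavit, and G.~Falkovich,
\emph{Fibonacci turbulence}, Phys. Rev. X \textbf{11} (2021), 021063;
arXiv:2101.10418.

\bibitem{Weideman}
J.~A.~C.~Weideman,
\emph{Dynamics of complex singularities of nonlinear PDEs},
in Recent Advances in Industrial and Applied Mathematics, Springer, 2022.

\end{thebibliography}

\end{document}
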